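# Exact boundary decay for non-local operators with critical killing in rough open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the boundary decay of non-negative harmonic functions of the operators
$$Lf(x)=\mathrm{p.v.}\int_D (f(y)-f(x))\,\mathcal B(x,y)|x-y|^{-d-\alpha}\,dy-\kappa(x)f(x),$$
where $\mathcal B$ may vanish at the boundary and the killing potential $\kappa$ is critical. In $C^{1,1}$ open sets the decay is governed by a power $\delta^p$ of the distance to the boundary. We assume only that $\partial D$ is Ahlfors regular and that $D$ has interior and exterior corkscrews. This covers Lipschitz and chord-arc domains. There are three main results.

(i) If the coefficients are built from the killing density of the stable process, then $u/\delta^p$ has a positive finite limit at almost every boundary point, and the logarithm of the limit is in BMO.

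(ii) For the fractional Laplacian and its critical perturbations, the scale-invariant form of this statement forces the exterior corkscrew condition. Among uniform domains with Ahlfors regular boundary it characterizes uniform rectifiability.

(iii) For the customary potential $\kappa=\lambda\delta^{-\alpha}$, the rate $\delta^p$ holds, up to a null set, exactly where an area integral of the distance function converges. It can fail almost everywhere on a piece of a $C^1$ boundary.

## 1. Introduction

The fractional Laplacian $\Delta^{\alpha/2}$, $\alpha\in(0,2)$, generates the isotropic $\alpha$-stable process. When this process is killed on leaving an open set $D\subset\mathbb R^d$, its generator is a constant multiple of
$$\mathrm{p.v.}\int_D\frac{f(y)-f(x)}{|x-y|^{d+\alpha}}dy-\kappa_D(x)f(x),\qquad \kappa_D(x):=\int_{D^c}\frac{dy}{|x-y|^{d+\alpha}}.\tag{1.1}$$
Let $\delta(x)$ be the distance from $x$ to $\partial D$. In a $C^{1,1}$ open set the Green function of (1.1) decays like $\delta^{\alpha/2}$ [3, 20]. The potential $\kappa_D\asymp\delta^{-\alpha}$ is critical: multiplying it by a constant changes the exponent [4].

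Following work in the half-space [19], Cho, Kim, Song and Vondraček [5] built a theory in $C^{1,1}$ open sets for
$$Lf(x)=\mathrm{p.v.}\int_D(f(y)-f(x))J(x,y)\,dy-\kappa(x)f(x),\qquad J(x,y)=\frac{\mathcal B(x,y)}{|x-y|^{d+\alpha}}.\tag{1.2}$$
There $\mathcal B$ may tend to zero at the boundary, and the coefficient of $\delta^{-\alpha}$ in $\kappa$ determines an exponent $p$. The rate $\delta^p$ underlies their boundary Harnack principle, their Green function estimates and the heat kernel estimates of [6]. For kernels that blow up at the boundary, the corresponding rate has been found in $C^{1,\eta}$ sets [7].

Smoothness cannot be removed from a statement about every boundary point. The exponent changes at the tip of a cone, and for stable operators the threshold is $C^{1,\mathrm{Dini}}$ [8]. For the Laplacian there is a substitute. By the theorems of Dahlberg [10], David and Jerison [12] and Semmes [21], the Green function of a chord-arc domain decays linearly at almost every boundary point, with a coefficient whose logarithm is in BMO. Converses are proved in [16, 1], and versions for other differential operators in [11, 14].

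For (1.1) in Lipschitz domains, Colombo, Fernández-Real and Ros-Oton [9] recently proved an $L^2$ reverse Hölder inequality for the harmonic measure. Our results do not contain that inequality, and we claim nothing new for that operator in Lipschitz domains. We know of no result of this type for the other critical potentials in (1.2), or for (1.1) in rougher sets.

The purpose of this paper is to decide what remains of the rate $\delta^p$ when the killing is critical and the boundary is rough. The answer depends on a distinction that is invisible in [5]. In a $C^{1,1}$ set, $\kappa_D$ is a constant multiple of $\delta^{-\alpha}$ up to a subcritical error, so the two potentials lead to the same theory. In rough sets, multiples of $\kappa_D$ retain the rate almost everywhere, while multiples of $\delta^{-\alpha}$ can lose it even when the boundary is $C^1$.

Two difficulties have to be overcome. The first is that the barrier method needs an estimate $L\delta^p=O(\delta^{p-\alpha+\eta})$, see [5, Proposition 6.9]. Near a rough boundary the relative error is as large as the deviation of $\partial D$ from a plane, and only the squares of these deviations are summable over the scales. We replace $\delta$ by a multiple $\rho$ of $\kappa_D^{-1/\alpha}$ and show that the first-order part of the error is a divergence. For $\delta$ itself, the equation $|\nabla\delta|=1$ leaves an additional term of one sign.

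The second difficulty is that the process dies before it reaches $\partial D$. Thus there is no harmonic measure on $\partial D$, and no conserved mass that would convert lower bounds into upper bounds. We obtain both bounds by testing convex functions of $u/\rho^p$ against a barrier built from the singular solution $\rho^{\alpha-1-p}$.

Several tools come from the theory of differential operators. Comparing solutions with powers of a distance defined by an integral is an idea of David, Feneuil and Mayboroda, see [11, 14]. Section 6 uses the change of variables of Dahlberg, Kenig, Nečas and Stein, a vertical integration by parts as in [17], and the corona decomposition [13, 15]. The passage between cones and sawtooth regions is that of Calderón and Stein [22, Chapter VII].

Section 2 states the assumptions and results. Sections 3–5 contain the geometric and analytic preparations, and Section 6 the cancellation described above. The main theorems are proved in Sections 7–9. Examples are given in Section 10.

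As for notation, $d\ge2$, $n:=d-1$, $\mathbb H:=\{x_d>0\}$ and $\mathbf e_d:=(0,\dots,0,1)$. For $x\in D$, we write $\hat x$ for a nearest boundary point and put $B_x:=B(x,\delta(x)/2)$. The ball $kB$ is concentric with $B$ and has $k$ times its radius. The positive constants $c,C$ may change from line to line and may depend on the constants in the assumptions.

## 2. Set-up and main results

### 2.1. The open set and the process

Let $D$ be bounded and open, scaled so that $\operatorname{diam}D=1$. Let $\sigma$ be the $n$-dimensional Hausdorff measure on $\partial D$, and $\Delta(\xi,r):=\partial D\cap B(\xi,r)$. We assume the following for $\xi\in\partial D$ and $0<r\le1$.

**(D1)** $\sigma(\Delta(\xi,r))\asymp r^n$.

**(D2)** $D\cap B(\xi,r)$ contains a ball $B(A_r(\xi),c_Dr)$.

**(D3)** $B(\xi,r)\setminus\overline D$ contains a ball of radius $c_Dr$.

No connectivity is required. Put
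$$\rho=\rho_D:=\big(\kappa_D/\kappa_{\mathbb H}(\mathbf e_d)\big)^{-1/\alpha},\qquad m(dx):=dx/\rho(x).$$
In a half-space $\rho=\delta$. Under (D3), $\rho\asymp\delta$ and $|\nabla^k\rho|\le C_k\delta^{1-k}$.

Let $\Phi_0$ be a positive function, equal to $1$ on $[1,\infty)$, such that $c(r/s)^\beta\le\Phi_0(r)/\Phi_0(s)\le C(r/s)^{\overline\beta}$ for $0<s\le r\le1$, where $\overline\beta\ge\beta\ge0$. The Borel functions $\mathcal B$ and $\kappa$ in (1.2) satisfy the following.

**(B1)** $\mathcal B$ is symmetric.

**(B2)** $\mathcal B(x,y)\le C\Phi_0\big((\delta(x)\wedge\delta(y))/|x-y|\big)$. For every $a>0$ the reverse inequality holds, with a constant depending on $a$, when $\delta(x)\vee\delta(y)\ge a|x-y|$.

**(B3)** If $\alpha\ge1$, then $|\mathcal B(x,x)-\mathcal B(x,y)|\le C\big(|x-y|/(\delta(x)\wedge\delta(y))\big)^{\theta_0}$ for some $\theta_0>\alpha-1$.

**(B4)** If $B(x_0,(1+\varepsilon)r)\subset D$, then $\mathcal B(x,y)\le C(\varepsilon)\mathcal B(x',y)$ for $x,x'\in B(x_0,r)$ and $y\notin B(x_0,(1+\varepsilon)r)$.

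**(K)** $\kappa\asymp\delta^{-\alpha}$.

Let $Y$ be the Hunt process whose Dirichlet form has jump kernel $J$, killing potential $\kappa$ and core $C_c^\infty(D)$. It can start from every point of $D$ [18]. A function $u$ is *harmonic* in an open set if $u(x)=\mathbb E_xu(Y_{\tau_U})$ for all relatively compact open subsets $U$ and all $x\in U$. Here $\tau_U$ is the exit time, and $u$ vanishes at the cemetery.

For $\xi_0\in\partial D$ and $r_0\le1$, let $\mathcal H(\xi_0,r_0)$ consist of the bounded Borel functions $u\ge0$ that are harmonic in $D\cap B(\xi_0,8r_0)$ and satisfy $u(A_{r_0}(\xi_0))>0$. Put $M_u:=\|u\|_\infty/u(A_{r_0}(\xi_0))$.

### 2.2. The decay rate

The cones at $\xi\in\partial D$ are $\mathcal C_a(\xi):=\{x\in D:|x-\xi|<a\delta(x)\}$, $a>1$. A *non-tangential limit* is a limit within every cone. We call $f\ge0$ *conically integrable at $\xi$* if $\int_{\mathcal C_a(\xi)}f\delta^{-d}dx<\infty$ for all $a$. We call $f$ *Carleson* if
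$$\|f\|_{\mathcal C}:=\|f\|_\infty+\sup_{x\in\mathbb R^d,\,r>0}r^{-n}\int_{B(x,r)}|f(y)|\frac{dy}{\delta(y)}<\infty,$$
where $f$ is extended by zero. Throughout, we fix
$$p\in\big((\alpha-1)_+,\,\alpha+\beta\big),\qquad p^*:=\alpha-1-p.$$
The scale-invariant form of the decay rate is the following estimate for $w:=\log(u/\delta^p)$: for all $a>1$ and $t>0$,
$$\sigma\Big\{\xi\in\Delta(\xi_1,r):\sup_{\mathcal C_a(\xi)\cap B(\xi,r)}\big|w-w(A_r(\xi_1))\big|>t\Big\}\le C_ae^{-ct}r^n.\tag{2.1}$$

A *model kernel* is a function
$$\mathcal B(x,y)=F\Big(\frac{\rho(x)}{|x-y|},\frac{\rho(y)}{|x-y|}\Big),\qquad\mathcal B(x,x)=1,$$
where $F\in C^2((0,\infty)^2)$ is positive and symmetric, equals $1$ on $[1,\infty)^2$, and satisfies
$$s^it^j|\partial_s^i\partial_t^jF|\le CF\ \ (i+j\le2),\qquad F(s,t)\le C\Phi_0(s\wedge t),\qquad F(s,1)\asymp\Phi_0(s).$$
The derivative bounds show that $F$ changes by a bounded factor when its arguments do. Hence model kernels satisfy (B1)–(B4). They realize every type of boundary decay allowed in the main theorems of [5], see Section 10.1.

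Let $J_{\mathbb H}$ be the model jump kernel of $\mathbb H$, and $j(s):=\int_{\mathbb R^n}J_{\mathbb H}(\mathbf e_d,(z,s))dz$. Symmetry and scaling give $j(1/s)=s^{1+\alpha}j(s)$. Substituting $1/s$ for $s$ on $(1,\infty)$, as in [5, Lemma 6.7], we get for $q\in[p^*,p]$
$$\lambda(q):=\mathrm{p.v.}\int_{\mathbb H}(y_d^q-1)J_{\mathbb H}(\mathbf e_d,y)dy=\int_0^1(s^q-1)(1-s^{\alpha-1-q})j(s)ds.\tag{2.2}$$
In particular $\lambda(p)=\lambda(p^*)>0$.

### 2.3. Main results

**Theorem 2.1 (Exact decay rate).** *Assume (D1)–(D3). Let $\mathcal B$ be a model kernel, $\kappa=\lambda(p)\rho^{-\alpha}$ and $u\in\mathcal H(\xi_0,r_0)$. Then $u/\delta^p$ has a non-tangential limit in $(0,\infty)$ at $\sigma$-a.e. point of $\Delta(\xi_0,2r_0)$. Moreover, (2.1) holds for $\xi_1\in\Delta(\xi_0,r_0)$ and $0<r\le r_0$, with constants that depend on $u,\xi_0,r_0$ only through $M_u$.*

In particular, the logarithm of the limit has bounded mean oscillation. The theorem includes the exponents for which the boundary Harnack principle fails [5, Theorem 2.4]. It has the following converse.

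**Theorem 2.2.** *Assume only (D1) and (D2). Let $\mathcal B\equiv1$, $(\alpha-1)_+<p<\alpha$ and $\kappa=\lambda(p)\rho^{-\alpha}$. Let $u$ be the probability of hitting a fixed closed ball in $D$. Then (2.1) holds for all $\xi_1\in\partial D$ and all small $r$ if and only if $D$ satisfies (D3).*

For a uniform domain satisfying (D1), condition (D3) is equivalent to uniform rectifiability of $\partial D$ [12, 1]. The case $p=\alpha/2$ is the operator (1.1).

Next we take the potential used in [4, 5].

**Theorem 2.3.** *Assume (D1)–(D3). Let $\mathcal B$ be a model kernel, $\kappa=\lambda(p)\delta^{-\alpha}$ and $u\in\mathcal H(\xi_0,r_0)$. For $\sigma$-a.e. $\xi\in\Delta(\xi_0,2r_0)$ the following are equivalent.*

*(a) $u/\delta^p$ has a non-tangential limit in $(0,\infty)$ at $\xi$.*

*(b) $u(A_s(\xi))\asymp s^p$ as $s\to0$, with constants depending on $\xi$.*

*(c) $|\nabla\delta-\nabla\rho|^2$ is conically integrable at $\xi$.*

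**Theorem 2.4.** *For every $d\ge2$ there are a bounded $C^1$ domain and a surface ball on which (c) fails $\sigma$-a.e.*

We do not determine the behavior of $u/\delta^p$ at the points where (a)–(c) fail.

The positive statements follow from a criterion for general coefficients. For $q\in[p^*,p]$ put
$$V_q:=\rho^{\alpha-q}L\rho^q.$$
These functions are bounded, see Section 5. For $q=p$ and $q=p^*$, choose any representation
$$V_q=\rho\operatorname{div}Z_q+E_q$$
in the sense of distributions, with $Z_q$ and $E_q$ bounded. Put
$$\Theta:=\sum_{q\in\{p,p^*\}}\big(V_q^2+|Z_q|^2+|E_q|\big),\qquad \mu:=\Theta\,m.$$

**Theorem 2.5.** *Assume (D1)–(D3), (B1)–(B4) and (K), and let $u\in\mathcal H(\xi_0,r_0)$.*

*(i) At $\sigma$-a.e. point of $\Delta(\xi_0,2r_0)$ where $\Theta$ is conically integrable, $u/\delta^p$ has a non-tangential limit in $(0,\infty)$.*

*(ii) If $\Theta$ is Carleson, all conclusions of Theorem 2.1 hold.*

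Conditions (D1)–(D3), (B1)–(B4) and (K) are in force from now on, except in Section 8.

## 3. On open sets with Ahlfors regular boundary

### 3.1. Layers and sawtooth regions

In Lemma 3.1 and the formulas preceding it, $\Sigma$ is either $\partial D$ or the graph of a $1$-Lipschitz function, $\delta=\delta_\Sigma$ is the distance to $\Sigma$, and $m_\Sigma:=dx/\delta$ on $\mathbb R^d\setminus\Sigma$. Ahlfors regularity gives
$$|B(x,r)\cap\{\delta<s\}|\le Csr^n.\tag{3.1}$$
Let $\nu:=\min\{1,\alpha,\alpha+\beta-p\}$ and
$$r_{xy}:=\delta(x)+\delta(y)+|x-y|,\qquad P(x,y):=\frac{(\delta(x)\delta(y))^\nu}{r_{xy}^{\,n+2\nu}},\qquad Pf:=\int P(\cdot,y)f(y)\,m_\Sigma(dy).$$
Summing (3.1) over dyadic shells, we obtain
$$\int_{r_{xy}\ge s}P(x,y)\,m_\Sigma(dy)\le C\Big(1\wedge\frac{\delta(x)}s\Big)^\nu,\qquad\int_{B(x,r)}\Big(1\wedge\frac\delta r\Big)^\gamma dm_\Sigma\le C_\gamma r^n\quad(\gamma>0).\tag{3.2}$$

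**Lemma 3.1.** *Let $h\ge0$ be $1$-Lipschitz and $K\ge4$. Let $B$ be a ball of radius $r$, with $r$ bounded by a fixed constant if $\Sigma=\partial D$.*

*(i) For $0<t\le1/4$, $\ m_\Sigma(B\cap\{th/2<\delta\le th\})\le Cr^n$.*

*(ii) $\int_{B\cap\{\delta\ge h/K\}}P\mathbf 1_{\{\delta\le h/4\}}\,dm_\Sigma\le C(K)r^n$.*

*(iii) $\|Pf\|_{\mathcal C}\le C\|f\|_{\mathcal C}$.*

*Proof.* (i) The part where $\delta>r$ has measure at most $Cr^n$. If $y$ is in the remaining part and $\xi\in\Sigma\cap B(y,2\delta(y))$, then $h(\xi)\asymp h(y)$, so $\delta(y)\asymp th(\xi)$. These $\xi$ have measure at least $c\delta(y)^n$ and lie in $3B$. For fixed $\xi$, the integral of $\delta^{-d}$ over the corresponding $y$ is bounded. Now apply Fubini's theorem.

(ii) By (3.2), the points $y\notin2B$ contribute at most $Cr^n$. If $\delta(x)\ge h(x)/K$, then $h(y)\le Kr_{xy}$. So for $y\in2B$ the integral in $x$ is at most $C(K)(\delta(y)/h(y))^\nu$. Sum over the layers in (i).

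(iii) For any ball $B$, split the $y$-integral in the same way. Then use (3.2) and the symmetry of $P$. ∎

For compact $\mathcal K\subset\partial D$ put $h_{\mathcal K}:=\operatorname{dist}(\cdot,\mathcal K)$. The union of the cones $\mathcal C_a(\xi)$, $\xi\in\mathcal K$, is $\mathcal C_a(\mathcal K):=D\cap\{\delta>h_{\mathcal K}/a\}$.

**Lemma 3.2.** *Let $f\ge0$ on $D$.*

*(i) If $\int_{\mathcal C_a(\mathcal K)}f\,dm<\infty$, then $\int_{\mathcal C_a(\xi)}f\delta^{-d}dx<\infty$ for a.e. $\xi\in\mathcal K$. In particular, Carleson functions are conically integrable a.e.*

*(ii) Up to a null set, the set where $f$ is conically integrable is a countable union of compact sets $\mathcal K$ such that $\int_{\mathcal C_a(\mathcal K)}f\,dm<\infty$ for all $a$.*

*Proof.* Part (i) is Fubini's theorem. For (ii), discard a set of small measure to get a set $\mathcal K_1$ on which the cone integral is bounded for each $a$. By the density theorem, discarding a little more leaves a compact $\mathcal K$ with $\sigma(\mathcal K_1\cap\Delta(\xi,r))\ge cr^n$ for $\xi\in\mathcal K$ and $r\le1$. If $x\in\mathcal C_a(\xi)$, then $x\in\mathcal C_{a+1}(\xi')$ for all $\xi'\in\Delta(\xi,\delta(x))$. Integrate over $\xi'\in\mathcal K_1$. ∎

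Every positive $1$-Lipschitz function $h$ has a smooth version $\tilde h\asymp h$ with $|\nabla\tilde h|+\tilde h|\nabla^2\tilde h|\le C$. One can take the regularized distance [22, Chapter VI] from $(x,0)$ to the graph of $h$.

Fix a smooth non-decreasing $\phi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a function $f$ on $D$ write
$$f^\#(x):=\sup_{B_x}\big(\rho|\nabla f|+\rho^2|\nabla^2f|\big),\qquad N(f):=\{x\in D:B_x\cap\operatorname{supp}f\ne\emptyset\}.$$
Given $B=B(\xi,r)$ with $\xi\in\partial D$ and $r\le1$, and $h,K$ as in Lemma 3.1, define
$$T:=D\cap B\cap\{\delta>h/K\},\qquad T^*:=D\cap4B\cap\{\delta>h/(C_*K)\},\tag{3.3}$$
where $C_*$ is a large fixed constant.

**Lemma 3.3.** *If $\inf h>0$, there is $\zeta\in C_c^2(D)$ with $\mathbf 1_T\le\zeta\le1$, $N(\zeta)\subset T^*$, $\zeta^\#\le C$ and*
$$\int\zeta^\#dm+\iint|\zeta(x)-\zeta(y)|P(x,y)\,m(dx)m(dy)\le C(K)r^n.\tag{3.4}$$

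*Proof.* Take $\zeta=\chi\,\phi(C_1K\rho/\tilde h)$, where $\chi$ is a standard cutoff equal to $1$ on $B$ and supported in $2B$. For large $C_1$, the second factor equals $1$ on $B_x$ whenever $\delta(x)>h(x)/K$. Hence
$$\zeta^\#\le C\mathbf 1_{T^*}\big(\delta/r+\mathbf 1_{\{\delta\le h/K\}}\big),\qquad(\zeta(x)-\zeta(y))_+\le C\mathbf 1_{T^*}(x)\big((r_{xy}/r)^{\nu/2}+\mathbf 1_{\{\delta\le h/K\}}(y)\big).$$
Now use (3.2) and Lemma 3.1. ∎

### 3.2. Cubes and the corona decomposition

By (D1), $\partial D$ carries a system of dyadic cubes [13]. Each generation partitions $\partial D$, and children have half the length of their parent. We normalize the lengths so that
$$\Delta(\xi_Q,a_0\ell(Q))\subset Q\subset\Delta(\xi_Q,\ell(Q)).$$
Between cubes, $Q\subset Q'$ means that $Q$ is $Q'$ or one of its descendants. Put $A_Q:=A_{\ell(Q)\wedge1}(\xi_Q)$ and
$$W_R(Q):=\{x\in D:|x-\xi_Q|<R\ell(Q),\ \delta(x)>\ell(Q)/R\}.$$

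Under (D1)–(D3), $\partial D$ is uniformly rectifiable [12]. We use the bilateral form [15, Lemma 2.2] of the corona decomposition of David and Semmes [13]. A *tree* is a family $S$ of cubes with a top cube $Q(S)$ that contains every cube lying between one of its members and $Q(S)$.

**Corona decomposition.** *Given a small $\eta>0$ and a large $K$, the cubes can be partitioned into bad cubes and trees with the following properties. The bad cubes and the tops contained in any cube $Q$ have total measure at most $C(\eta,K)\sigma(Q)$. For each tree $S$ there is a rotated $\eta$-Lipschitz graph $\Gamma_S$ such that, for all $Q\in S$, every point of $\partial D$ or of $\Gamma_S$ in $B(\xi_Q,K\ell(Q))$ is within $\eta\ell(Q)$ of the other set.*

Being rectifiable and Ahlfors regular, $\partial D$ has a tangent plane at almost every point. By (D2) and (D3), the blow-ups of $D$ at such a point converge to a half-space. Therefore
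$$\rho/\delta\to1\quad\text{non-tangentially at $\sigma$-a.e. point.}\tag{3.5}$$

## 4. Properties of harmonic functions and Carleson's estimate

We recall four interior facts. They hold in every open set, and require only $0\le\kappa\le C\delta^{-\alpha}$ in place of (K). The first three are from [18, Theorems 1.1, 1.2 and Section 5], whose hypotheses follow from (B1)–(B4). The fourth is [2, Lemma 2.3 and Theorem 2.11].

**(P1)** If $u\ge0$ is harmonic in $B(x,r)\cup B(y,r)\subset D$ and $|x-y|\le kr$, then $u(y)\le C(k)u(x)$.

**(P2)** If $B(x,6r)\subset D$ and $u$ is bounded and harmonic in $B(x,r)$, then $|u(y)-u(x)|\le C\|u\|_\infty(|x-y|/r)^c$ on $B(x,r/2)$.

**(P3)** $\mathbb E_x\tau_{B(x,r)}\asymp r^\alpha$ for $r\le\delta(x)/2$.

**(P4)** A bounded harmonic function is locally in the domain of the Dirichlet form $\mathcal E$. It satisfies $\mathcal E(u,f)=0$ for all continuous $f$ in that domain with compact support in the set of harmonicity.

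Fix $u\in\mathcal H(\xi_0,r_0)$. Constants may now depend on $M_u$. Let $x\in D\cap B(\xi_0,4r_0)$. The Lévy system formula in $B(x,\delta(x)/8)$, with (B4) and (P3), gives
$$\int_{|y-x|\ge\delta(x)/4}u(y)J(x,y)dy\le C\delta(x)^{-\alpha}u(x).\tag{4.1}$$
For $s<\delta(x)/8$, split $\mathbb E_yu(Y_{\tau_{B(x,s)}})$ according to whether the exit point lies in $B(x,\delta(x)/4)$. Apply (P1) and (P2) to the first part and (4.1) to the second. This gives
$$|u(y)/u(x)-1|\le C(|x-y|/s)^c+C(s/\delta(x))^\alpha,\qquad y\in B(x,s/2).\tag{4.2}$$

**Lemma 4.1.** *There is $\gamma\in(0,p)$ such that, for $\xi\in\Delta(\xi_0,3r_0)$ and $0<s'\le s\le s_0:=r_0/4$,*
$$\sup_{D\cap B(\xi,s')}u\le C(s'/s)^\gamma u(A_s(\xi)).\tag{4.3}$$
*If also $\hat x=\xi$ and $\delta(x)\le s$, then*
$$\int_{|y-x|\ge s/4}u(y)J(x,y)dy\le C(\delta(x)/s)^\beta s^{-\alpha}u(A_s(\xi)).\tag{4.4}$$

*Proof.* By (P1) it suffices to consider $s=2^{-j}s_0$. Put
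$$a(s):=u(A_s(\xi)),\quad M(s):=\sup_{D\cap B(\xi,s)}u,\quad\pi_k:=2^{-k\alpha}\Phi_0(2^{-k}),\quad\Pi(s):=\sum_{k\ge1}\pi_kM(2^ks).$$
Apply (4.1) at $A_s(\xi)$, and restrict the integral to balls around the points $A_{2^ks}(\xi)$. By (B2) and (P1),
$$\sum_{k=0}^j\pi_ka(2^ks)\le Ca(s).\tag{4.5}$$

Let $x\in B(\xi,3s/2)$ with $\delta(x)\le\varepsilon s$, where $\varepsilon$ is small. By (K) and (P3), the process started at $x$ is killed inside $B_x$ with probability at least $c$. The Lévy system formula and (B2) then give
$$u(x)\le(1-c)\sup_{D\cap B(x,\sqrt\varepsilon s)}u+C\varepsilon^{\alpha/2}\Pi(s).$$
The points in this supremum satisfy $\delta\le2\sqrt\varepsilon s$. So we can iterate any fixed number of times if the initial $\varepsilon$ is small enough. Since $M(2s)\le C\Pi(s)$, for each $\tau>0$ there is $\varepsilon(\tau)>0$ with
$$u\le\tau\Pi(s)\quad\text{on }D\cap B(\xi,s)\cap\{\delta\le\varepsilon(\tau)s\}.\tag{4.6}$$
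On the rest of $D\cap B(\xi,s)$ we have $u\le C(\tau)a(s)$, by (P1).

We claim that $M(s)\le Ka(s)$ for a suitable $K\ge\|u\|_\infty/a(s_0)$. This is clear for $j=0$. If it holds at all larger scales up to $s_0$, then (4.5) gives $\Pi(s)\le C_1Ka(s)$, with $C_1$ independent of $K$. Taking $\tau=1/C_1$ and $K\ge C(\tau)$ completes the induction.

Thus $\Pi(s)\le Ca(s)$. With a smaller $\tau$, (4.6) yields $a(2^{-k}s)\le a(s)/2$ for a fixed $k$, and (4.3) follows. Finally, the integral in (4.4) is at most
$$C\sum_{k\ge1}\Phi_0(2^{-k}\delta(x)/s)(2^ks)^{-\alpha}M(2^ks)\le C(\delta(x)/s)^\beta s^{-\alpha}\Pi(s).\qquad∎$$

Since $p<\alpha+\beta$, (4.4) also holds with $\rho^p$ in place of $u$.

## 5. Analysis of the operator $L$

If $|x-y|\ge c\delta(x)$, then $r_{xy}\asymp|x-y|$, and (B2) gives
$$\rho(x)^{\alpha-p}\rho(y)\,r_{xy}^{\,p}\,J(x,y)\le Cr_{xy}^{-n}\Big(\frac{\delta(x)}{r_{xy}}\Big)^{\alpha+\beta-p}\frac{\delta(y)}{r_{xy}}\le CP(x,y).\tag{5.1}$$
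Consequently, for such $x$ and $y$,
$$\rho(x)^{\alpha-q}\rho(y)^{1+q}J(x,y)\le CP(x,y),\qquad p^*\le q\le p.\tag{5.2}$$
Indeed, the case $q=p$ follows from (5.1), the case $q=p^*$ by symmetry, and the others by taking geometric means. Taylor's formula and (B3) give
$$\Big|\mathrm{p.v.}\int_{B_x}(f(y)-f(x))J(x,y)dy\Big|\le C\rho(x)^{-\alpha}f^\#(x).\tag{5.3}$$
Hence the functions $V_q$ are bounded. Define
$$\mathcal Lf(x):=\rho(x)^{\alpha-p^*}\,\mathrm{p.v.}\int_D(f(y)-f(x))\rho(y)^{p^*}J(x,y)dy.$$
We call the integrals over $B_x$ and $D\setminus B_x$ its *near* and *far* parts. The near part is at most $Cf^\#(x)$ in absolute value. By (5.1), the kernel of the far part with respect to $m(dy)$ is at most $C(\delta(x)/r_{xy})^pP(x,y)$.

### 5.1. An identity and an energy estimate

Put $v:=u/\rho^p$. Let $H\in C^2[0,\infty)$ be convex with bounded derivative. Set $H^\dagger(t):=H(t)-tH'(t)$ and
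$$\mathcal I_H(x):=\rho(x)^{\alpha-p}\int_D\big[H(v(y))-H(v(x))-H'(v(x))(v(y)-v(x))\big]\rho(y)^pJ(x,y)dy\ge0.$$

**Lemma 5.1.** *For $0\le\zeta\in C_c^2(D\cap B(\xi_0,4r_0))$,*
$$\int\zeta\,\mathcal I_H\,dm=\int H(v)\,\mathcal L\zeta\,dm+\int\zeta H(v)V_{p^*}\,dm-\int\zeta H^\dagger(v)V_p\,dm.\tag{5.4}$$
*In particular, the left side is finite.*

*Proof.* Define $L_\varepsilon$ and $\mathcal I_{H,\varepsilon}$ with the kernel $J\mathbf 1_{\{|x-y|>\varepsilon\}}$. Direct expansion gives
$$L_\varepsilon(\rho^pH(v))=H'(v)L_\varepsilon u+H^\dagger(v)L_\varepsilon\rho^p+\rho^{p-\alpha}\mathcal I_{H,\varepsilon}.$$
Multiply by $\psi:=\zeta\rho^{p^*}$, integrate, and let $\varepsilon\to0$. Since $\rho^pH(v)$ is bounded, the left side tends to $\int\rho^pH(v)L\psi\,dx$. The first term on the right tends to $-\mathcal E(u,\psi H'(v))$, which vanishes by (P4). The other two converge by dominated and monotone convergence. Finally, $L\psi=\rho^{p^*-\alpha}(\mathcal L\zeta+\zeta V_{p^*})$ and $p+p^*-\alpha=-1$. ∎

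Write $\operatorname{osc}f(x):=\big(|B_x|^{-1}\int_{B_x}|f(y)-f(x)|^2dy\big)^{1/2}$. For $\zeta\ge0$,
$$\operatorname{osc}(\zeta f)(x)\le\zeta(x)\operatorname{osc}f(x)+C\zeta^\#(x)\sup_{B_x}|f|.\tag{5.5}$$
Take a Whitney partition of unity $\{\chi_i\}$ subordinate to balls $B(x_i,\delta(x_i)/50)$. For bounded $f$ with compact support in $D$, let $\bar f:=\sum_if_i\chi_i$, where $f_i$ is the mean of $f$ over the $i$-th ball. Each of these balls that contains $x$ lies in $B_x$. Therefore
$$\inf_{B_x}f\le\bar f(x)\le\sup_{B_x}f,\qquad|\bar f-f|+\rho|\nabla\bar f|\le C\operatorname{osc}f.\tag{5.6}$$
Since $\int fV_q\,dm=\int\big((f-\bar f)V_q-\rho\nabla\bar f\cdot Z_q+\bar fE_q\big)dm$, we get for $q\in\{p,p^*\}$
$$\Big|\int fV_q\,dm\Big|\le C\mu(N(f))^{1/2}\|\operatorname{osc}f\|_{L^2(m)}+\mu(N(f))\|f\|_\infty.\tag{5.7}$$

Put $z:=1/(1+v)$ and
$$\mathcal I(x):=\rho(x)^{\alpha-p}\int_D(z(y)-z(x))^2\rho(y)^pJ(x,y)dy.$$
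By (B2), $(\operatorname{osc}z)^2\le C\mathcal I$.

**Lemma 5.2.** *Let $T,T^*$ be as in (3.3), with $4B\subset B(\xi_0,4r_0)$. Then*
$$\int_T\mathcal I\,dm\le C(K)r^n+C\mu(T^*),$$
*with constants independent of $u$.*

*Proof.* By monotone convergence we may assume that $\inf h>0$. Take $\zeta$ from Lemma 3.3 and $H(t)=1/(1+t)$. Then $H(v)=z$ and $H^\dagger(v)=2z-z^2$. The bracket in $\mathcal I_H$ equals $(z(y)-z(x))^2/z(y)$, so $\mathcal I\le\mathcal I_H$. Let $X:=\int\zeta\mathcal I\,dm<\infty$. By (5.4), (3.4), (5.5) and (5.7),
$$X\le C(K)r^n+C\mu(T^*)^{1/2}\big(X+C(K)r^n\big)^{1/2}+C\mu(T^*).$$
Young's inequality finishes the proof. ∎

### 5.2. Construction of a barrier

**Lemma 5.3.** *For $\theta\in(0,p)$ there is $\varepsilon_1>0$ with the following property. Let $h_1>0$ be smooth on $\mathbb R^d$, with $|\nabla h_1|+h_1|\nabla^2h_1|\le\varepsilon_1$. Put $t:=(\rho/h_1)^\theta$ and $\eta:=1-(1-t)_+^3$. Then*
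$$\mathcal L\eta\le t\,\mathbf 1_{\{t<1\}}\big(-c+C|V_p|+C|V_{p^*}|\big).$$

*Proof.* Where $t\ge1$, the function $\eta$ attains its maximum, so $\mathcal L\eta\le0$. Fix $x$ with $t_0:=t(x)<1$. Put $t_x(y):=(\rho(y)/h_1(x))^\theta$ and $\vartheta(s):=1-(1-s)^3_+$. By (D2), there is a ball $B'\subset B(x,2\delta(x))$ of radius $c\delta(x)$ on which $c\le t_x/t_0\le1/2$.

The exponent $q:=p^*+\theta$ lies in $(p^*,p)$, say $q=kp+(1-k)p^*$. The function $ks^p+(1-k)s^{p^*}-s^q$ is positive for $s\ne1$. Put $s=\rho(y)/\rho(x)$, integrate against $\rho(x)^\alpha J(x,y)dy$, and keep only the contribution of $B'$. This gives $V_q\le kV_p+(1-k)V_{p^*}-c$ at $x$.

Next, $\mathcal Lt_x(x)=t_0(V_q-V_{p^*})(x)$. Since $\vartheta''(s)=-6(1-s)_+$,
$$\vartheta(s)-\vartheta(t_0)\le3(1-t_0)^2(s-t_0)-ct_0^2\mathbf 1_{\{s\le t_0/2\}}.$$
Using $B'$ once more, and $t_0(1-t_0)^2+t_0^2\ge ct_0$, we obtain
$$\mathcal L(\vartheta\circ t_x)(x)\le t_0\big(-c+C|V_p(x)|+C|V_{p^*}(x)|\big).$$

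It remains to estimate $\mathcal Lf(x)$ for $f:=\eta-\vartheta\circ t_x$. Since $\vartheta''$ is Lipschitz, $f^\#(x)\le C\varepsilon_1t_0$. For $|y-x|\le h_1(x)/\sqrt{\varepsilon_1}$ we have $|f(y)|\le C\sqrt{\varepsilon_1}\,t_x(y)$. By (5.2), these $y$ contribute at most $C\sqrt{\varepsilon_1}\,t_0$ to the far part. For the remaining $y$ we use $|f|\le1$, and get at most $C(\sqrt{\varepsilon_1}\rho(x)/h_1(x))^p\le C\varepsilon_1^{p/2}t_0$. Choose $\varepsilon_1$ small. ∎

## 6. Key estimates on the function $\rho$

Call a function $f$ on $D$ *balanced* if $f=\rho\operatorname{div}Z+E$, where $f^2$, $|Z|^2$ and $E$ are Carleson.

**Proposition 6.1.** *Let $\mathcal B$ be a model kernel and $\kappa=\lambda(p)\rho^{-\alpha}$. Then $V_p$, $V_{p^*}$, $|\nabla\rho|^2-1$ and the entries of $\rho\nabla^2\rho$ are balanced.*

By (2.2), all these functions vanish for a half-space. We prove the proposition first above a Lipschitz graph and then in general.

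### 6.1. A calculus in the half-space

Give $\mathbb H$ the product $(x,t)(z,s):=(x+tz,ts)$. For $g=(z,s)$ put $f^g(X):=f(Xg)$ and $\langle g\rangle:=\log(2+|z|+s+1/s)$. The map $X\mapsto Xg$ preserves the measure $dx\,dt/t$. Define the norm
$$\|f\|_{\mathcal N}:=\|f^2\|_{\mathcal C}^{1/2}+\inf\big\{\||Z|^2\|_{\mathcal C}^{1/2}+\|E\|_{\mathcal C}:f=t\operatorname{div}Z+E\big\}.$$
The decompositions below are explicit and measurable in their parameters, so Minkowski's inequality applies to integrals of them.

Let $\varphi:\mathbb R^n\to\mathbb R$ be $\varepsilon_*$-Lipschitz. Put $\varphi_t:=e^{t^2\Delta}\varphi$ and $b:=\nabla_x\varphi_t$. We fix $\varepsilon_*$ so small that $|\nabla_{x,t}\varphi_t|\le1/2$. The Fefferman–Stein estimate [23, Chapter IV] gives $\||t\nabla_{x,t}b|^2\|_{\mathcal C}\le C$.

**Lemma 6.2.**

*(i) $\|f\|_{\mathcal N}\le2\|f\|_{\mathcal C}$ and $\|af\|_{\mathcal N}\le C\big(\|a\|_\infty+\||t\nabla a|^2\|_{\mathcal C}^{1/2}\big)\|f\|_{\mathcal N}$.*

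*(ii) $\|f^g\|_{\mathcal N}\le C\langle g\rangle^2\|f\|_{\mathcal N}$.*

*(iii) $\|t\nabla_{x,t}b\|_{\mathcal N}\le C$ and $\|b^g-b\|_{\mathcal N}\le C\langle g\rangle^3$.*

*Proof.* (i) For the first bound take $Z=0$. For the second, write $af=t\operatorname{div}(aZ)-t\nabla a\cdot Z+aE$.

(ii) First, $\|f^g\|_{\mathcal C}\le C\langle g\rangle\|f\|_{\mathcal C}$. Indeed, in a boundary box of size $r$, the part $t\le r/(1+|z|+s)$ is mapped into the doubled box. The rest has measure at most $C\langle g\rangle r^n$.

Call $(z,1)$ with $|z|\le1$, and $(0,s)$ with $1/2\le s\le2$, *elementary*. We have
$$f^{(z,1)}-f=t\operatorname{div}_x\Big(z\int_0^1f^{(\tau z,1)}d\tau\Big),\qquad f^{(0,s)}-f=t\,\partial_t\int_1^sf^{(0,\tau)}\frac{d\tau}\tau.$$
So $\|f^g-f\|_{\mathcal N}\le C\|f^2\|_{\mathcal C}^{1/2}$ for elementary $g$. Since $(z,s)=(0,2)^k(2^{-k}z,1)(0,2^{-k}s)$, every $g$ is a product $g_1\cdots g_l$ of $l\le C\langle g\rangle$ elementary factors. Apply the last bound to $f^{g_{i+1}\cdots g_l}$ and $g_i$, and sum over $i$.

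(iii) The first bound follows from the identities
$$t\partial_jb=t\big(\partial_t(t\partial_jb)-\partial_j(t\partial_tb)\big)\quad(j\le n),\qquad t\partial_tb=t\operatorname{div}_x(2t\nabla_xb).$$
For elementary $g$, the difference $b^g-b$ is an integral of translates of these functions, so its norm is bounded by (ii). In general, use (ii) and $b^g-b=\sum_i(b^{g_i}-b)^{g_1\cdots g_{i-1}}$. ∎

Consider families $f=(f_\varphi)$ of functions on $\mathbb H$, indexed by all $\varepsilon_*$-Lipschitz $\varphi$. Call $f$ *regular* if, for some $C^2$ function $\Phi$ on $\{|b|\le\varepsilon_*\}$,
$$[f]:=\|\Phi\|_{C^2}+\sup_\varphi\|f_\varphi-\Phi(b)\|_{\mathcal N}<\infty.$$
For affine $\varphi$ the function $b$ is constant, and a function bounded below by a positive constant is not Carleson. Hence each value $\Phi(b)$ is in the closure of the range of $f_\varphi$ for an affine $\varphi$. In particular,
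$$\text{if $f_\varphi=0$ for all affine $\varphi$, then }\Phi=0.\tag{6.1}$$

**Lemma 6.3.** *Let $f$ be regular, with values in a compact convex set on which $G$ is $C^2$. Then*
$$[G(f)]\le C\|G\|_{C^2}(1+[f])^2,\qquad[f^g]\le C\langle g\rangle^6[f].$$

*Proof.* Put $f':=f-\Phi(b)$. Taylor's formula gives
$$G(f)=G(\Phi(b))+\nabla G(\Phi(b))\cdot f'+O(\|G\|_{C^2}|f'|^2).$$
Apply Lemma 6.2(i) to the last two terms. For the second bound, write $f^g=\Phi(b^g)+(f')^g$. By Lemma 6.2(iii), $[b^g]\le C\langle g\rangle^3$. Now use the first bound and Lemma 6.2(ii). ∎

### 6.2. The domain above a Lipschitz graph

Let $\Omega:=\{x_d>\varphi\}$. In this subsection $\rho$, $J$ and $V_q$ are formed for $\Omega$. The map $\Psi(x,t):=(x,t+\varphi_{|t|}(x))$ is bi-Lipschitz on $\mathbb R^d$ and takes $\mathbb H$ onto $\Omega$.

For $X=(x,t)\in\mathbb H$ and $g=(z,s)$ with $s\ne0$, put $y=\Psi(x+tz,ts)$. Then
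$$y-\Psi(X)=t\,w_g,\qquad w_g:=g-\mathbf e_d+|g-\mathbf e_d|\,a_g\mathbf e_d,\qquad dy=t^d\,\mathsf j_g\,dg,$$
where
$$a_g:=\frac{(z,|s|-1)}{|g-\mathbf e_d|}\cdot\int_0^1(\nabla_{x,t}\varphi_t)^{(\tau z,\,1+\tau(|s|-1))}d\tau,\qquad\mathsf j_g:=1+\operatorname{sgn}(s)(\partial_t\varphi_t)^{(z,|s|)}.$$
Note that $|a_g|\le1/2$. The family $\nabla_{x,t}\varphi_t=(b,2t\operatorname{div}_xb)$ is regular. Hence $[a_g]+[\mathsf j_g]\le C\langle(z,|s|)\rangle^6$.

For $k=0,1,2$,
$$t^{\alpha+k}(\nabla^k\kappa_\Omega)\circ\Psi=(-1)^k\int_{s<0}\big(\nabla^k|\cdot|^{-d-\alpha}\big)(w_g)\,\mathsf j_g\,dg.$$
As a function of $(a_g,\mathsf j_g)$, the integrand has $C^2$ norm at most $C|g-\mathbf e_d|^{-d-\alpha}$. So the left side is regular, by Lemma 6.3. For $k=0$ it is bounded above and below. By Lemma 6.3 again, the family
$$\mathsf r:=\big(t^{-1}\rho\circ\Psi,\ (\nabla\rho)\circ\Psi,\ t(\nabla^2\rho)\circ\Psi\big)$$
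is regular. Thus $|\nabla\rho|^2-1$ and $\rho\nabla^2\rho$, composed with $\Psi$, are regular.

Now let $q\in\{p,p^*\}$. Take a smooth radial cutoff $\chi_0$, equal to $1$ near $0$. Let its support be so small that $y\in B_x$ and $\mathcal B(x,y)=1$ whenever $\chi_0((y-x)/\rho(x))\neq0$. Taylor's formula with integral remainder gives, for $x\in\Omega$,
$$\begin{aligned}V_q(x)+\lambda(p)={}&\rho(x)^{2-q-d}\sum_{i,j}\int k_{ij}\Big(\frac{y-x}{\rho(x)}\Big)\partial_{ij}\rho^q(y)\,dy\\&+\rho(x)^\alpha\int_\Omega(1-\chi_0)\Big(\frac{y-x}{\rho(x)}\Big)\Big(\frac{\rho(y)^q}{\rho(x)^q}-1\Big)J(x,y)\,dy,\end{aligned}$$
where
$$k_{ij}(w):=w_iw_j|w|^{-d-\alpha}\int_0^1(1-\tau)\tau^{\alpha-2}\chi_0(w/\tau)\,d\tau.$$
For $l\le2$ we have $|w|^l|\nabla^lk_{ij}(w)|\le C|w|^{-d+\varepsilon}$, with $\varepsilon=\frac12\min\{1,2-\alpha\}$.

Evaluate this formula at $\Psi(X)$ and substitute $y=\Psi(Xg)$. All powers of $t$ cancel, and we obtain
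$$V_q\circ\Psi+\lambda(p)=\int_{\mathbb H}G_g(\mathsf r,\mathsf r^g,a_g,\mathsf j_g)\,dg.$$
The functions $G_g$ do not depend on $\varphi$, and their arguments range over a fixed compact box. For $g$ near $\mathbf e_d$ only the first integral contributes, and $\|G_g\|_{C^2}\le C|g-\mathbf e_d|^{-d+\varepsilon}$. Elsewhere the assumptions on $F$ give
$$\|G_g\|_{C^2}\le C(1+s^q)\Phi_0\Big(\frac{1\wedge s}{|g-\mathbf e_d|}\Big)|g-\mathbf e_d|^{-d-\alpha}\le\frac{Cs^{\nu-1}}{(1+|g|)^{n+2\nu}},$$
where the last step is (5.2) in $\mathbb H$. Thus $\int\|G_g\|_{C^2}\langle g\rangle^{12}dg<\infty$, and $V_q\circ\Psi$ is regular.

Let $f$ be any of the functions in Proposition 6.1, formed for $\Omega$. The family $t\det(\nabla\Psi)\,(f/\rho)\circ\Psi$ is regular and vanishes for affine $\varphi$. By (6.1) it has bounded $\mathcal N$-norm. Write it as $t\operatorname{div}Z'+E'$, and define $Z$ by $Z\circ\Psi:=(\nabla\Psi)Z'/\det\nabla\Psi$. The change of variables formula gives $\operatorname{div}Z'=\det(\nabla\Psi)\,(\operatorname{div}Z)\circ\Psi$. So $f=\rho\operatorname{div}Z+E$ with $|E\circ\Psi|\le C|E'|$. Hence $f$ is balanced on $\Omega$, uniformly in $\varphi$.

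### 6.3. Proof of Proposition 6.1

Fix $K_1\ge16$ such that every $x\in D$ has a cube $Q$ with $\ell(Q)+|x-\xi_Q|\le\frac12K_1(\delta(x)\wedge\ell(Q))$. Take the corona decomposition with $K=100K_1$ and a small $\eta\le\varepsilon_*$. Regard each bad cube as a tree with one element and no graph. For a tree $S$ put $\ell_S:=\ell(Q(S))$ and
$$h_S(y):=\inf_{Q\in S}\big(\ell(Q)+|y-\xi_Q|\big),\qquad G_S:=\{y\in\mathbb R^d:h_S(y)<K_1(\delta(y)\wedge\ell_S)\}.$$
Then $G_S\subset\frac15B^S$, where $B^S:=B(\xi_{Q(S)},10K_1\ell_S)$.

*Step 1: comparison with a graph domain.* Suppose that $S$ has a graph $\Gamma=\{y_d=\varphi(\tilde y)\}$. For $Q\in S$ consider the sets
$$\big\{|\tilde y-\tilde\xi_Q|<K\ell(Q)/4,\quad2\eta\ell(Q)<\pm(y_d-\varphi(\tilde y))<K\ell(Q)/4\big\}.$$
They are connected and miss $\partial D$. By (D2) and (D3), one lies in $D$ and the other outside $\overline D$. The sets of a cube and of its parent overlap, so the sign is the same throughout $S$. Let $\Omega$ be the side of $\Gamma$ that corresponds to $D$.

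Let $y\in B^S$ with $h_S(y)>0$. Passing to an ancestor of a cube that nearly attains $h_S(y)$, we find $Q\in S$ with $\ell(Q)\le4h_S(y)$ and $|y-\xi_Q|\le10K_1\ell(Q)$. It follows that
$$|\delta-\delta_\Gamma|\le4\eta h_S\ \text{ on }B^S,\qquad D\cap G_S=\Omega\cap G_S.$$
For small $\eta$ we therefore have $\delta/2\le\delta_\Gamma\le2\delta$ on $G_S$. Moreover, for $\Sigma\in\{\partial D,\Gamma\}$,
$$G_S\subset\{\delta_\Sigma\ge h_S/(2K_1)\},\qquad G_S^c\subset\{\delta_\Sigma\le h_S/4\}\cup\{\delta_\Sigma\ge\ell_S\}\cup(B^S)^c.$$
Put $e_S:=\mathbf 1_{G_S}(P_{\partial D}\mathbf 1_{G_S^c}+P_\Gamma\mathbf 1_{G_S^c})$, where the subscript indicates $\Sigma$. Lemma 3.1(ii) controls the contribution of the first of the three sets above. By (3.2), the other two contribute at most $C(\delta/\ell_S)^\nu$. Hence $\|e_S\|_{\mathcal C}\le C$.

Let $x\in D\cap G_S$. The symmetric difference $D\triangle\Omega$ lies in $G_S^c$, at distance at least $\delta(x)/2$ from $x$. So on $B(x,\delta(x)/4)$,
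$$\sum_{k\le2}\delta^{k-1}|\nabla^k(\rho-\rho_\Omega)|\le C\delta(x)^\alpha\int_{D\triangle\Omega}|x-y|^{-d-\alpha}dy\le Ce_S(x).\tag{6.2}$$
Let $f$ be one of the functions in the proposition, and $f_S$ its counterpart for $\Omega$. We claim that
$$|f-f_S|\le C(e_S+P_{\partial D}e_S)\quad\text{on }D\cap G_S.\tag{6.3}$$
Only the case $f=V_q$ needs proof. On a small ball $B(x,c\delta(x))$ both jump kernels equal $|x-y|^{-d-\alpha}$, and (6.2) applies. For $y\notin G_S$, each of the two integrals is at most $Ce_S(x)$, by (5.2). For the remaining $y$, the bounds on $\nabla F$, (5.2) and (6.2) show that the integrands differ by at most $C(e_S(x)+e_S(y))P(x,y)/\delta(y)$. This proves (6.3).

By Section 6.2, $f_S=\rho_\Omega\operatorname{div}Z_S+E_S$ is balanced on $\Omega$. By (6.2), (6.3) and Lemma 3.1(iii), the functions
$$f^2,\qquad|Z_S|^2,\qquad f-\rho\operatorname{div}Z_S,\tag{6.4}$$
restricted to $D\cap G_S$, are Carleson uniformly in $S$. For a bad cube the same holds with $Z_S=0$, because $\delta\asymp\ell_S$ on $G_S$.

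*Step 2: summation.* We claim that a sum of uniformly Carleson functions supported in the sets $D\cap G_S$ is Carleson. If $x\in G_S$, then $S$ contains a cube of length comparable to $\delta(x)$ within distance $C\delta(x)$ of $x$. So the sets have bounded overlap, and it suffices to consider regions $B(y,r)\cap\{\delta\le r\}$.

A tree with $\ell_S>r$ whose set $G_S$ meets such a region contains a nearby cube of length comparable to $r$. There are boundedly many such trees. The remaining trees contribute at most $C\sum\ell_S^n\le Cr^n$, by the packing condition. This proves the claim.

Now put
$$\psi_S:=1\wedge\Big(2-\frac{2h_S}{K_1(\delta\wedge\ell_S)}\Big)_+,\qquad\chi_S:=\frac{\psi_S}{\sum_{S'}\psi_{S'}},\qquad Z:=\sum_S\chi_SZ_S.$$
By the choice of $K_1$, $\sum\psi_S\ge1$ on $D$. The function $\delta|\nabla\psi_S|$ is bounded. It is carried by the layer $\{h_S/K_1\le\delta\le2h_S/K_1\}$ and the set $\{\ell_S\le\delta\le K_1\ell_S\}$, so it is Carleson by Lemma 3.1(i). Also, $\sum|\nabla\chi_S|\le2\sum|\nabla\psi_S|$ and
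$$f-\rho\operatorname{div}Z=\sum_S\chi_S(f-\rho\operatorname{div}Z_S)-\rho\sum_S\nabla\chi_S\cdot Z_S.$$
By (6.4) and the claim, $f^2$, $|Z|^2$ and $f-\rho\operatorname{div}Z$ are Carleson. ∎

## 7. Exact decay rates

We return to the setting of Theorem 2.5. Fix $\tau\in(0,1/2]$ and let $R$ be large. Call a cube $Q_0$ *small* if $Q_0\subset\Delta(\xi_0,5r_0/2)$ and $R\ell(Q_0)\le r_0/8$. Let $a(Q_0)$ and $b(Q_0)$ be the infimum and supremum of $v$ on $W_R(Q_0)$. By (P1), $b(Q_0)\le C(R)a(Q_0)$.

Let $\operatorname{Stop}(Q_0)$ consist of the maximal cubes $Q\subset Q_0$ with
$$v(A_Q)\notin\big[(1-\tau)a(Q_0),\,(1+\tau)b(Q_0)\big].\tag{7.1}$$
Let $\operatorname{Tree}(Q_0)$ consist of the cubes in $Q_0$ that are not strictly below one of these. Put $\mu_Q:=\mu(W_R(Q))/\sigma(Q)$, and note that $\mu_Q\le C(R)$.

**Proposition 7.1.** *There are $R,\varepsilon,c_0>0$ such that, if $Q_0$ is small and*
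$$\int_{Q_0}\Big(1\wedge\sum_{Q\in\operatorname{Tree}(Q_0)}\mu_Q\mathbf 1_Q\Big)d\sigma\le\varepsilon\,\sigma(Q_0),\tag{7.2}$$
*then the cubes of $\operatorname{Stop}(Q_0)$ have total measure at most $(1-c_0)\sigma(Q_0)$.*

*Proof.* Write $\ell=\ell(Q_0)$ and $a=a(Q_0)$, and normalize $u$ so that $b(Q_0)=1$. We choose $R$ first and $\varepsilon$ afterwards. Constants are independent of $R$ unless this is indicated.

*Step 1: the tents.* Let $Q_j$ be the maximal cubes $Q\subset Q_0$ for which either (7.1) holds or $\sum_{Q\subset Q'\subset Q_0}\mu_{Q'}>1$. Let $\ell_j$ and $\xi_j$ be their lengths and centers. Let $S$ consist of the cubes in $Q_0$ that are not strictly below any $Q_j$.

By (7.2), the $Q_j$ that do not satisfy (7.1) have total measure at most $\varepsilon\sigma(Q_0)$, and
$$\sum_{Q\in S}\mu(W_R(Q))\le C(R)\varepsilon\ell^n.\tag{7.3}$$
If $Q_j$ satisfies (7.1), then $A_{Q_j}\notin W_R(Q_0)$. So $\ell_j\le C\ell/R$ for all $j$, once $\varepsilon$ is small. Comparing each cube with its parent, we get $v(A_Q)\le C$ for $Q\in S$.

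For a small $\ell_*>0$ define
$$h(x):=\ell_*\vee\sup_j\big(\Lambda\ell_j-|x-\xi_j|\big),\qquad h_1:=C_1\tilde h/\Lambda,$$
where $\Lambda\ge4$. Call $Q_j$ *exposed* if $h(\xi_j)\le2\Lambda\ell_j$. We fix $C_1$, independently of $\Lambda$, so that
$$\rho<h_1\le C\ell_j\quad\text{on }D\cap B(\xi_j,2\ell_j)\text{ for every exposed }Q_j.\tag{7.4}$$
Let $\theta:=p-\gamma/2$, with $\gamma$ from Lemma 4.1. We fix $\Lambda$ so large that Lemma 5.3 applies to $h_1$, and that $\delta(x)\le h(x)/4$ whenever $B_x$ meets $\{\rho\le h_1\}$. Let $t$ and $\eta$ be as in that lemma. Then $\eta\asymp(1+h_1/\delta)^{-\theta}$ and $\eta^\#\le C\eta$.

Let $B_0:=B(\xi_{Q_0},a_0\ell/32)$ and $x\in D\cap16B_0$. Then $\hat x\in Q_0$. If $\hat x\in Q_j$, the definition of $h$ gives $\ell_j\le C(\delta(x)+h_1(x))$. Hence, for $\delta(x)\le s\le2\ell$, some $Q\in S$ containing $\hat x$ has $\ell(Q)\asymp s+h_1(x)$. By (4.3),
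$$u(A_s(\hat x))\le Cs^p\Big(1+\frac{h_1(x)}s\Big)^{p-\gamma},\qquad\eta\,(1+v)\le C\Big(1\wedge\frac\rho{h_1}\Big)^{\gamma/2}\ \text{ on }D\cap16B_0.\tag{7.5}$$

*Step 2: the test functions.* Fix a smooth convex $H_0$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and satisfies $H_0'\le1$. Put
$$H(s):=H_0(s-1)+H_0(1-s/a).$$
Then $0\le H(v)\le1+v$, and $H(v)=0$ on $W_R(Q_0)$. Let $\chi$ be a standard cutoff equal to $1$ on $B_0$ and supported in $2B_0$. Put
$$\zeta:=\chi\,\eta\,\phi(\sqrt R\,\rho/h_1),\qquad f:=\chi\eta-\zeta\ge0.$$

Take $T,T^*$ as in (3.3), for the ball $4B_0$ and $K=C\sqrt R$, so that $N(\zeta)\subset T$. For large $R$, the cubes found in Step 1 show that $T^*\subset\bigcup_{Q\in S}W_R(Q)$. By (7.3), (7.5), Lemma 5.2 and Lemma 3.1(i),
$$\mu(T^*)\le C(R)\varepsilon\ell^n,\qquad v\le C(R)\text{ on }T^*,\qquad\int_T\big(\mathcal I+(\zeta^\#)^2\big)dm\le C(R)\ell^n.$$
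On $\{v\le C(R)\}$, both $H(v)$ and $H^\dagger(v)$ are $C(R)$-Lipschitz functions of $z$. So (5.5) and (5.7) bound the last two terms of (5.4) by $C(R)\sqrt\varepsilon\,\ell^n$. Since $\mathcal I_H\ge0$,
$$-\int H(v)\,\mathcal L\zeta\,dm\le C(R)\sqrt\varepsilon\,\ell^n.\tag{7.6}$$

*Step 3: the error terms.* Write $\mathcal L\zeta=\chi\mathcal L\eta-\mathcal Lf+\mathcal R$, where
$$\mathcal R(x):=\rho(x)^{\alpha-p^*}\,\mathrm{p.v.}\int_D(\chi(y)-\chi(x))\eta(y)\rho(y)^{p^*}J(x,y)dy.$$
Since $f\ge0$, we have $-\mathcal Lf\le C(f+f^\#)$. The right side is at most $C\eta$, and it vanishes outside $4B_0\cap\{\rho\le Ch_1/\sqrt R\}$. By (7.5) and Lemma 3.1(i),
$$\int H(v)(-\mathcal Lf)_+\,dm\le CR^{-\gamma/4}\ell^n.\tag{7.7}$$
Use the same estimate where $\rho\le h_1/\sqrt R$, and the Cauchy–Schwarz inequality elsewhere. This gives
$$\int_{\{t<1\}}\chi\,t\,H(v)\big(|V_p|+|V_{p^*}|\big)dm\le\big(CR^{-\gamma/4}+C(R)\sqrt\varepsilon\big)\ell^n.\tag{7.8}$$

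The near part of $\mathcal R$ is at most $C\mathbf 1_{4B_0}\eta\,\delta/\ell$. On $4B_0$, the function $H(v)$ vanishes unless $\delta\le\ell/R$. So this part contributes at most $C\ell^n/R$ to $\int H(v)\mathcal R_+\,dm$.

By Fubini's theorem, the far part contributes at most $C\int_{2B_0}\eta\,\Xi\,dm$, where $U:=\rho^pH(v)$ and
$$\Xi(y):=\delta(y)^{\alpha-p}\int_{|x-y|\ge\delta(y)/4}\Big(1\wedge\frac{|x-y|}\ell\Big)U(x)J(x,y)dx.$$
We bound $\Xi$ in two ways. First, $U\le u+\rho^p$. Applying (4.4) and (7.5) at the scales $s=2^k\delta(y)\le2\ell$, we get
$$\eta(y)\Xi(y)\le C\sum_s\frac s\ell\Big(\frac{\delta(y)}s\Big)^{\alpha+\beta-p}\le C\Big(\frac{\delta(y)}\ell\Big)^{\nu/2}.$$
Second, $U\le C(\ell/R)^p$ on $B(\xi_{Q_0},R\ell/2)$. Indeed, $U$ vanishes there unless $\delta(x)\le\ell/R$. In that case (4.3) applies with $s=2\ell/(c_DR)$, for which $A_s(\hat x)\in W_R(Q_0)$. Outside this ball we use (4.4) with $s=R\ell/2$, for which $A_s(\hat y)\in W_R(Q_0)$. Thus
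$$\Xi(y)\le C\Big(\frac\ell{R\delta(y)}\Big)^p+C\Big(\frac{\delta(y)}{R\ell}\Big)^{\alpha+\beta-p}.$$
Use the first bound for $\delta(y)\le\ell/\sqrt R$ and the second otherwise. We obtain $\int H(v)\mathcal R_+\,dm\le CR^{-c}\ell^n$. Together with (7.6)–(7.8) and Lemma 5.3, this yields
$$\int_{B_0\cap\{t<1\}}t\,H(v)\,dm\le\big(CR^{-c}+C(R)\sqrt\varepsilon\big)\ell^n.\tag{7.9}$$

*Step 4: counting the cubes.* Let $Q_j$ be exposed, satisfy (7.1), and have $B(\xi_j,2\ell_j)\subset B_0$. By (4.2) and (7.4), $H(v)\ge H_0(\tau/2)$ and $c\le t<1$ on the ball $B(A_{Q_j},c(\tau)\ell_j)$. These balls have bounded overlap. By (7.9), and the bound on the cubes that do not satisfy (7.1),
$$\sum_{Q_j\text{ exposed},\ B(\xi_j,2\ell_j)\subset B_0}\ell_j^n\le C(\tau)\big(R^{-c}+C(R)\sqrt\varepsilon\big)\ell^n.\tag{7.10}$$

If $\ell_j\ge\ell_*$ and $Q_j$ is not exposed, there is $k$ with $\ell_k>2\ell_j$ and $|\xi_j-\xi_k|<\Lambda\ell_k$. Repeating this, we find an exposed $Q_k$ with $Q_j\subset B(\xi_k,3\Lambda\ell_k)$. If $Q_j$ meets $\frac12B_0$ and $R$ is large, this $Q_k$ occurs in (7.10), because $\ell_k\le C\ell/R$.

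Choose $R$ and then $\varepsilon$ so that the balls $B(\xi_k,3\Lambda\ell_k)$ from (7.10) cover at most half of $\partial D\cap\frac12B_0$. No constant depends on $\ell_*$. Letting $\ell_*\to0$, we see that half of $\partial D\cap\frac12B_0$ lies in no $Q_j$, and hence in no cube of $\operatorname{Stop}(Q_0)$. ∎

*Proof of Theorem 2.5.* Starting from a small cube $Q_0$, apply the operation $\operatorname{Stop}$ repeatedly. Call the cubes obtained after $k\ge0$ steps the *tops of stage $k$*. Call a top *good* if it satisfies (7.2).

(i) Let $\mathcal Z\subset\Delta(\xi_0,2r_0)$ be the set where $\Theta$ is conically integrable. The functions $f_k:=1\wedge\sum_{\ell(Q)\le2^{-k}}\mu_Q\mathbf 1_Q$ decrease in $k$, and tend to zero on $\mathcal Z$. Apply Lebesgue's differentiation theorem to each $f_k$. It follows that, for a.e. $\xi\in\mathcal Z$, all sufficiently short cubes containing $\xi$ satisfy (7.2).

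The set of points lying in infinitely many tops occupies at most the fraction $1-c_0$ of each good top. By the density theorem, a.e. $\xi\in\mathcal Z\cap Q_0$ lies in a last top $Q'$. Then
$$(1-\tau)a(Q')\le v(A_Q)\le(1+\tau)b(Q')\quad\text{whenever }\xi\in Q\subset Q'.\tag{7.11}$$
In particular, $v(A_Q)$ stays in a compact subset of $(0,\infty)$ as $Q$ shrinks to $\xi$.

By Lemmas 3.2 and 5.2, for a.e. $\xi\in\mathcal Z$ the function $\mathcal I\delta^{-d}$ is integrable near $\xi$ in every cone. By (B2), for every $R'$ the mean of $(z(x)-z(y))^2$ over $W_{2R'}(Q)\times W_{2R'}(Q)$ tends to zero as $Q$ shrinks to $\xi$. By (4.2) and (7.11), it follows that
$$\sup_{W_{R'}(Q)}v\Big/\inf_{W_{R'}(Q)}v\to1.\tag{7.12}$$

We may start from cubes $Q_0$ of arbitrarily late generations. So (7.11) and (7.12) give $\limsup v(A_Q)\le\frac{1+\tau}{1-\tau}\liminf v(A_Q)$ a.e. on $\mathcal Z$. Let $\tau\to0$ along a sequence. Then $v(A_Q)$ converges, and by (7.12) the limit is non-tangential. By (3.5) it is also the limit of $u/\delta^p$.

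(ii) The limit exists a.e. by (i) and Lemma 3.2(i). Take $\tau=1/2$. Let $\sigma_k$ be the total measure of the tops of stage $k$, and $\sigma_k'$ the total measure of those that are not good. By Proposition 7.1, $\sigma_{k+1}\le(1-c_0)\sigma_k+\sigma_k'$. Each cube belongs to at most two of the families $\operatorname{Tree}(\cdot)$, so
$$\sum_k\sigma_k'\le\frac2\varepsilon\sum_{Q\subset Q_0}\mu(W_R(Q))\le C\sigma(Q_0).$$
Hence $\sum_k\sigma_k\le C\sigma(Q_0)$. Since $\sigma_k$ is non-increasing, $\sigma_{k_0}\le\sigma(Q_0)/2$ for a fixed $k_0$. This applies to every small cube, so $\sigma_k\le Ce^{-ck}\sigma(Q_0)$.

If $\xi$ lies in no top of stage $k$, then $|\log v(A_Q)-\log v(A_{Q_0})|\le Ck$ whenever $\xi\in Q\subset Q_0$. Cover $\Delta(\xi_1,r)$ by boundedly many small cubes of length comparable to $r$. Now (P1) and $\rho\asymp\delta$ give (2.1). ∎

*Proof of Theorem 2.1.* Combine Proposition 6.1 with Theorem 2.5(ii). ∎

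## 8. Necessity of the exterior corkscrew condition

*Proof of Theorem 2.2.* Sufficiency of (D3) follows from Theorem 2.1. Suppose that (2.1) holds and (D3) fails.

By (2.1), there is $t_0$ such that, in every sufficiently short cube $Q$, the maximal subcubes $Q'$ with $|w(A_{Q'})-w(A_Q)|>t_0$ cover at most half of $Q$. Iterate this selection. The selected cubes in $Q$ have total measure at most $2\sigma(Q)$.

Fix an integer $k$. If every subcube of $Q$ of a given generation has a selected descendant within the next $k$ generations, those descendants have total measure at least $c2^{-kn}\sigma(Q)$. This can happen for at most $C(k)$ generations. So there is $Q'\subset Q$ with $\ell(Q')\ge c(k)\ell(Q)$ such that $w(A_{Q''})$ varies by at most $2t_0$ over the first $k$ generations $Q''$ below $Q'$.

Since (D3) fails, $Q$ can be chosen so that all points of $B(\xi_Q,\ell(Q))\setminus D$ lie within an arbitrarily small multiple of $\ell(Q)$ from $\partial D$. Rescale $B(\xi_{Q'},a_0\ell(Q')/2)$ to the unit ball $B$ centered at $0$, and multiply $u$ by a constant. By (P1), for every small $\varepsilon>0$ we can thus arrange that
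$$u\asymp\delta^p\ \text{ on }U:=D\cap B\cap\{\delta\ge\varepsilon\},\qquad B\setminus D\subset\{\delta<\varepsilon^{d+\alpha}\},$$
with constants independent of $\varepsilon$. By (3.1), $\kappa\le C$ on $U\cap\frac12B$.

Let $\mathcal Af(x):=\mathrm{p.v.}\int_{\mathbb R^d}(f(y)-f(x))|x-y|^{-d-\alpha}dy$ and $\tilde u:=u\mathbf 1_U$. Let $\phi_\varepsilon$ be a mollification of $\mathbf 1_{\{\delta>2\varepsilon\}}$ at scale $\varepsilon$. For $0\le\chi\in C_c^\infty(\frac12B)$ put $\psi:=\chi\phi_\varepsilon$, which is supported in $U$. On $D$ we have $L\psi=\mathcal A\psi+(\kappa_D-\kappa)\psi$, and $L\psi\ge0$ off $U$. By (P4),
$$0=\int uL\psi\,dx\ge\int\tilde u\,(\mathcal A\psi-C\chi)\,dx.$$
By (3.1), $|\mathcal A(\chi-\psi)|\le C\|\chi\|_{C^2}\,\varepsilon(\varepsilon+\delta)^{-1-\alpha}$. Since $p>\alpha-1$, the integral of $\delta^p\varepsilon(\varepsilon+\delta)^{-1-\alpha}$ over $B$ tends to zero with $\varepsilon$. Hence the mollification $u_s$ of $\tilde u$ at a scale $s<1/8$ satisfies
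$$\mathcal Au_s\le Cu_s+C(s)\,o(1)\quad\text{on }\tfrac14B,\qquad\varepsilon\to0.\tag{8.1}$$

We have $u_s(0)\le C_1s^p$, and $\int u_s\ge c$ by (D2). Take $\chi_0\in C_c^\infty(\frac14B)$ with $0\le\chi_0\le1=\chi_0(0)$. The function $f:=u_s-2C_1s^p\chi_0$ attains a negative minimum at some $x_1\in\frac14B$. There $u_s(x_1)\le2C_1s^p$, and
$$\mathcal Af(x_1)\ge c\int f_+\,dx\ge c-Cs^p.$$
But (8.1) gives $\mathcal Af(x_1)\le Cs^p+C(s)o(1)$. Choosing first $s$ and then $\varepsilon$ small gives a contradiction. ∎

## 9. The killing potential $\lambda\delta^{-\alpha}$

In this section $\mathcal B$ is a model kernel and $\kappa=\lambda(p)\delta^{-\alpha}$. Put
$$e:=1-\delta/\rho,\qquad\omega:=|\nabla\delta-\nabla\rho|,\qquad N_0:=|\nabla\rho|^2-1,\qquad\omega_0:=|N_0|+\rho|\nabla^2\rho|.$$
By Proposition 6.1, $N_0$ is balanced and $\omega_0^2$ is Carleson. Moreover, for $q\in\{p,p^*\}$,
$$V_q=V_q^0-\lambda(p)\mathcal W,\qquad\mathcal W:=(1-e)^{-\alpha}-1=\alpha e+O(e^2),\tag{9.1}$$
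where $V_q^0$ is balanced.

Since $\nabla\delta=\nabla\rho-\nabla(\rho e)$, the equation $|\nabla\delta|=1$ reads $2\nabla\rho\cdot\nabla(\rho e)=\omega^2+N_0$. Equivalently,
$$2e=\omega^2+N_0-2\rho\operatorname{div}(e\nabla\rho)+2e(\rho\Delta\rho-N_0).\tag{9.2}$$
Multiplying by $e$ and using Young's inequality, we get $e^2\le e\omega^2-\rho\operatorname{div}(e^2\nabla\rho)+C\omega_0^2$. So the cutoff $\zeta$ of Lemma 3.3 satisfies
$$\int\zeta e^2\,dm\le\int\zeta|e|\,\omega^2\,dm+C(K)r^n.\tag{9.3}$$

*Proof of Theorem 2.3.* Clearly (a) implies (b).

*(c) implies (a).* Let $\mathcal K$ be one of the compact sets that Lemma 3.2(ii) provides for $\omega^2$. Apply (9.3) with $h=h_{\mathcal K}+\varepsilon$ and let $\varepsilon\to0$. By Lemma 3.2(i), $e^2$ is conically integrable a.e. on $\mathcal K$. By (9.1) and (9.2), we can choose $Z_q,E_q$ so that $\Theta$ is bounded by $C(\omega^2+e^2)$ plus a Carleson function. Now Theorem 2.5(i) gives (a).

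*(b) implies (c).* By (3.5) and Egorov's theorem, it suffices to treat a compact set $\mathcal K\subset\Delta(\xi_0,2r_0)$ with two properties. First, $u(A_s(\xi))\asymp s^p$ uniformly for $\xi\in\mathcal K$ and $s\le s_0$. Second, for each $a$, $e(x)\to0$ uniformly on $\mathcal C_a(\mathcal K)$ as $\delta(x)\to0$.

Fix $K\ge4$, a ball $B$ centered on $\mathcal K$ of radius at most $r_0/16$, and $h=h_{\mathcal K}+\varepsilon$. Take $T,T^*,\zeta$ from Lemma 3.3. The constants below may depend on $u$, $\mathcal K$ and $K$, but not on $B$ or $\varepsilon$. By (P1), $v\asymp1$ on $B_x$ for $x\in T^*$. By (4.3) and the boundedness of $u$, we have $u\le Ch^p$ on $D$.

Apply Lemma 5.1 with $H(s)=\sqrt{1+s^2}$. Put $X:=\int\zeta\mathcal I_H\,dm$, and note that $(\operatorname{osc}v)^2\le C\mathcal I_H$ on $T^*$. For $y\in\operatorname{supp}\zeta$ and any $x\in D$,
$$\rho(x)^pH(v(x))\le Ch(x)^p\le Cr_{xy}^{\,p}.$$
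So (5.1), with $x$ and $y$ exchanged, and (3.4) give $\int H(v)\mathcal L\zeta\,dm\le C$. The argument for (5.7) bounds the terms containing $V_q^0$ by $C+CX^{1/2}$. Put $f:=\zeta\,vH'(v)=\zeta(H-H^\dagger)(v)$. Then (5.4) becomes
$$X+\lambda(p)\int f\,\mathcal W\,dm\le C+CX^{1/2}.\tag{9.4}$$

By (5.5) and (5.6),
$$c\zeta-C\zeta^\#\le\bar f\le C(\zeta+\zeta^\#),\qquad|f-\bar f|+\rho|\nabla\bar f|\le C\big(\zeta\mathcal I_H^{1/2}+\zeta^\#\big).$$
In $\int fe\,dm$, replace $f$ by $\bar f$, insert (9.2) and integrate by parts. Use that $N_0$ is balanced, that $\omega_0^2$ is Carleson and that $\int\zeta^\#dm\le C$. With $X_1:=\int\zeta e^2dm$, we obtain
$$\int f\,\mathcal W\,dm\ge c\int\zeta\omega^2dm-C\big(1+X_1+X^{1/2}+X^{1/2}X_1^{1/2}\big).$$
By (9.4), Young's inequality and (9.3),
$$\int\zeta\omega^2dm\le C+CX_1\le C+C\sup_{T^*}|e|\int\zeta\omega^2dm.$$
If $B$ is small enough, the last term can be absorbed. Letting $\varepsilon\to0$ gives $\int_{B\cap\mathcal C_K(\mathcal K)}\omega^2dm<\infty$. Finitely many such balls cover $\mathcal K$, and $K$ is arbitrary. Lemma 3.2(i) gives (c) a.e. on $\mathcal K$. ∎

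## 10. Examples

### 10.1. Kernels and potentials

The function $F\equiv1$ defines a model kernel with $\beta=0$. Since $x_d^{\alpha/2}$ is $\alpha$-harmonic in $\mathbb H$, we have $\lambda(\alpha/2)\rho^{-\alpha}=\kappa_D$. By (2.2), $\lambda$ maps $((\alpha-1)_+,\alpha)$ onto $(0,\infty)$. So Theorems 2.1 and 2.2 cover (1.1) with $\kappa_D$ replaced by any positive multiple of itself. Theorem 2.3 covers every positive multiple of $\delta^{-\alpha}$.

The kernels in condition (B4-c) of [5] have the profile
$$F_0(s,t)=\Phi_1(s\wedge t)\,\Phi_2(s\vee t)\,\ell\Big(\frac{s\wedge t}{(s\vee t)\wedge1}\Big).$$
Average $F_0(ks,k't)$ over $(k,k')\in[1,2]^2$ against a smooth symmetric probability density. By the scaling conditions of [5], and the computation in [5, Lemma 9.2], the result is a function $F\asymp F_0$ that defines a model kernel, with $\Phi_0=\Phi_1\ell$.

Adding to $\kappa$ a term $O(\delta^{-\alpha+\eta})$, $\eta>0$, changes $V_q$ by a Carleson function. So Theorems 2.1 and 2.3 remain true under such perturbations, as long as (K) holds.

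### 10.2. A $C^1$ domain in which the rate fails

*Proof of Theorem 2.4.* Let $\varphi$ be a $1$-periodic function on $\mathbb R$ with Lipschitz constant at most $1/10$. Let $\delta_\varphi$ be the distance in $\mathbb R^d$ to the graph $\{y_d=\varphi(y_1)\}$. For $x\in[0,1]$, let $\operatorname{Var}_k(\varphi,x)$ be the variance of $\nabla\delta_\varphi$ over the ball with center $(x,0,\dots,0,\varphi(x)+2^{-k})$ and radius $2^{-k-2}$.

If $\varphi_i\to\varphi$ uniformly, then $\nabla\delta_{\varphi_i}\to\nabla\delta_\varphi$ a.e., because almost every point has a unique nearest point on the graph. So $\operatorname{Var}_k$ is jointly continuous in $(\varphi,x)$ for the uniform norm. By Fatou's lemma, the sets
$$\mathcal U_M:=\Big\{\varphi:\ \Big|\Big\{x\in[0,1]:\sum_{k\ge1}\operatorname{Var}_k(\varphi,x)>M\Big\}\Big|>1-\frac1M\Big\}$$
are open for that norm. We show that each of them meets the Baire space $\mathcal X:=\{\varphi\in C^1(\mathbb R/\mathbb Z):\|\varphi'\|_\infty<1/20\}$ in a dense set.

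First suppose that $\varphi$ is a zigzag on $[x-l/a,x+l/a]$, whose slopes alternate between $s_0+a$ and $s_0-a$ on intervals of length $l$. Let $\xi$ be in the middle third of one segment, and let $\mathbf n_\pm$ be the upper normal of that segment. The graph coincides with the line of the segment up to horizontal distance $l/3$ from $\xi$. At horizontal distance $r$ it is at most $2ar$ above that line. A ball of radius $s$ tangent to the line at $\xi$ is at least $cr^2/s$ above it. Hence, for $\xi$ within horizontal distance $l/(2a)$ of $x$ and $s\le cl/a$, the point $\xi+s\mathbf n_\pm$ has $\xi$ as its nearest point, and $\nabla\delta_\varphi=\mathbf n_\pm$ there.

If $Cl\le2^{-k}\le cl/a$, the resulting strips of each sign fill a fixed fraction of the $k$-th ball. Since $|\mathbf n_+-\mathbf n_-|\ge a$, we get $\operatorname{Var}_k\ge ca^2$. For small $a$, therefore,
$$\sum_{Cl\le2^{-k}\le cl/a}\operatorname{Var}_k(\varphi,x)\ge ca^2\log(1/a).\tag{10.1}$$

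Now let $\varphi\in\mathcal X$, and let $\varepsilon>0$ be small. Take a periodic piecewise linear $\varphi_0$ within $\varepsilon$ of $\varphi$ in the Lipschitz norm. For small $a<\varepsilon$, we construct $\varphi_1,\dots,\varphi_N$, where $N:=\lfloor\varepsilon^2/(4Ma^2)\rfloor$.

Call an interval of the current partition *active* if $|\varphi_i'-\varphi_0'|<\varepsilon$ on it. To obtain $\varphi_{i+1}$, divide each active interval into a large even number of equal parts, and add the slopes $\pm a$ alternately. Then $\varphi_i'-\varphi_0'$ is a stopped simple random walk with step $a$. It is bounded by $2\varepsilon$. By Kolmogorov's inequality, it stops within $N$ steps on a set of measure at most $1/(4M)$.

Choose each subdivision so fine that three conditions hold:

- Estimate (10.1) applies at all active points outside a set of measure $1/(4MN)$.
- The scales in (10.1) are smaller than all scales used before.
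- The finitely many variances used before change in total by at most $1/N$, uniformly in $x$.

Then, outside a set of measure $1/(2M)$,
$$\sum_k\operatorname{Var}_k(\varphi_N,x)\ge cNa^2\log(1/a)-1\ge c\,\varepsilon^2M^{-1}\log(1/a)-1.$$
This exceeds $M$ for small $a$, so $\varphi_N\in\mathcal U_M$. A fine mollification of $\varphi_N$ is still in $\mathcal U_M$, and it is within $C\varepsilon$ of $\varphi$ in $C^1$. This proves density.

By Baire's theorem, some $\varphi\in\mathcal X$ satisfies $\sum_k\operatorname{Var}_k(\varphi,x)=\infty$ for a.e. $x$. Let $D$ be a bounded $C^1$ domain that coincides with $\{y_d>\varphi(y_1)\}$ near a boundary point. On the balls $B^{(k)}$ defining $\operatorname{Var}_k$, for large $k$, Poincaré's inequality gives
$$\operatorname{Var}_k\le C\int_{B^{(k)}}\big(|\nabla\delta-\nabla\rho|^2+\rho^2|\nabla^2\rho|^2\big)\delta^{-d}dy.$$
These balls lie in one cone and have bounded overlap. By Proposition 6.1 and Lemma 3.2(i), $\rho^2|\nabla^2\rho|^2$ is conically integrable a.e. Hence (c) fails a.e. on a surface ball around that boundary point. ∎
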